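\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\chr}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
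\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{smallchar}{Theorem on Small Characteristic}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Ext modules of invariant monomial ideals]{Ext modules of $\Sn$-invariant monomial ideals\\ via the \v Cech complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D07, 13D45, 05E40}
\keywords{Monomial ideals, symmetric group, Ext modules, \v Cech complex}

\begin{abstract}
Let $I$ be a monomial ideal in a polynomial ring $S$ in $n$ variables, stable under permutations of the variables. We give a short proof of Raicu's description of the modules $\Ext^j_S(S/I,S)$ and of the maps between them. One change of basis, independent of $I$, turns the \v Cech complex of $S/I$ into a direct sum of truncations of exact complexes, and the theorem is read off from the degrees where the truncations occur. The argument works over any field. It also shows that Raicu's decomposition is equivariant for all $I$ exactly when the characteristic is zero or at least $n$.
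\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a field $\kk$, and let the symmetric group $\Sn$ permute the variables of $S=\kk[e_1,\dots,e_n]$. An \defi{invariant ideal} will mean a non-zero $\Sn$-stable monomial ideal. We write $e^a$ for the Laurent monomial with exponent $a\in\ZZ^n$, and $|a|$ for its degree. Let $\Pn$ be the set of \defi{partitions} $x=(x_1\geq\dots\geq x_n\geq 0)$, ordered componentwise. We drop trailing zeros, and $(c^p)$ stands for $p$ parts equal to $c$. For a non-empty set $\X\subseteq\Pn$, let $I_{\X}$ be the ideal generated by the orbits of the monomials $e^x$ with $x\in\X$. Every invariant ideal has this form. We abbreviate $I_z=I_{\{z\}}$, and $I_p=I_{(1^p)}$ for $1\leq p\leq n$.

Raicu \cite{Rai21} determined the modules $\Ext^j_S(S/I_{\X},S)$, together with the maps induced by inclusions of ideals. Our purpose is to obtain his theorem by a direct calculation. To state it, put $[n]=\{1,\dots,n\}$ and
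\[T(a)=\{i\in[n]: a_i=\max(a)\},\qquad m(a)=|T(a)|\qquad\text{for }a\in\ZZ^n.\]
For $x\in\Pn$ and $c\geq 0$, let $x(c)$ be the partition with parts $\min(x_i,c)$, and let $x'_{c+1}$ be the number of parts of $x$ that exceed $c$.

\begin{definition}\label{def:Z}
For $z\in\Pn$ with largest part $c=z_1$, let
\[h_{\X}(z)=\min\{x'_{c+1} : x\in\X,\ x(c)\leq z\},\]
where $\min\emptyset=\infty$. Let $\Z(\X)$ be the set of pairs $(z,l)\in\Pn\times\ZZ_{\geq0}$ with $h_{\X}(z)=l+1$.
\end{definition}

This is the set of \cite[Definition~1.1]{Rai21}, whose two conditions say that the minimum is at most $l+1$ and that it is not smaller. For $z\in\Pn$ and $0\leq l<m(z)$, Raicu's building blocks are
\[J_{z,l}=I_z/I_{\mathfrak{succ}(z,l)},\qquad \mathfrak{succ}(z,l)=\{x\in\Pn: x\geq z,\ x_i>z_i\text{ for some }i>l\}.\]
All these modules carry an action of the algebraic group $G=(\kk^\times)^n\rtimes\Sn$. By a \defi{$G$-representation} we mean a $\ZZ^n$-graded vector space $V$ with an $\Sn$-action satisfying $\sigma(V_a)=V_{\sigma(a)}$.

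\begin{mainthm}[{Raicu \cite[Main Theorem and Theorem~3.1]{Rai21}}]
Let $\X,\Y\subseteq\Pn$ be non-empty, and let $j\geq 0$.
\begin{enumerate}
\item The set $\Z(\X)$ is finite and depends only on $I_{\X}$. Its elements $(z,l)$ satisfy $l<m(z)$.

\item For $l<m(z)$, the module $J_{z,l}$ has annihilator $I_{l+1}$ and regularity $|z|+l$. We have $\Ext^j_S(J_{z,l},S)=0$ for $j\neq n-l$, and the $\ZZ^n$-graded Hilbert series of $\Ext^{n-l}_S(J_{z,l},S)$ is
\[\sum_{u,v}\binom{m(z)-1-|\supp v|}{l-|\supp v|}\,e^{v-u-(1^n)}.\]
Here $u$ runs over the orbit of $z$, and $v\in\ZZ^n_{\geq0}$ satisfies $\supp v\subseteq T(u)$ and $|\supp v|\leq l$.

\item We have
\[\Ext^j_S(S/I_{\X},S)\simeq\bigoplus_{(z,l)\in\Z(\X)}\Ext^j_S(J_{z,l},S),\qquad \reg(S/I_{\X})=\max_{(z,l)\in\Z(\X)}\reg(J_{z,l}).\]

\item If $I_{\X}\subseteq I_{\Y}$, then the natural map $\pi:\Ext^j_S(S/I_{\Y},S)\to\Ext^j_S(S/I_{\X},S)$ satisfies
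\begin{align*}
\ker\pi&\simeq\bigoplus_{(z,l)\in\Z(\Y)\setminus\Z(\X)}\Ext^j_S(J_{z,l},S),\\
\im\pi&\simeq\bigoplus_{(z,l)\in\Z(\Y)\cap\Z(\X)}\Ext^j_S(J_{z,l},S),\\
\coker\pi&\simeq\bigoplus_{(z,l)\in\Z(\X)\setminus\Z(\Y)}\Ext^j_S(J_{z,l},S).
\end{align*}

\item For $1\leq p\leq n$, let $\X^{:p}=\{x(x_{p+1}):x\in\X\}$, where $x_{n+1}=0$. Then
\[I_{\X}:I_p^\infty=I_{\X^{:p}}\qquad\text{and}\qquad\Z(\X^{:p})=\{(z,l)\in\Z(\X):l\geq p\}.\]
In particular, $\pi$ is injective when $\Y=\X^{:p}$.
\end{enumerate}
If $\chr\kk=0$ or $\chr\kk\geq n$, then the isomorphisms in (3) and (4) are isomorphisms of $G$-representations. Over any field they are isomorphisms of $\ZZ^n$-graded vector spaces, and each left side has a finite $G$-stable filtration whose associated graded representation is the right side.
\end{mainthm}

The formulation in the introduction of \cite{Rai21} is recovered by setting $\mathcal M(I_{\X})=\{J_{z,l}:(z,l)\in\Z(\X)\}$.\footnote{The zero ideal is covered trivially by $\mathcal M(0)=\{S\}$. By (2), the condition $l\geq p$, which is the one in \cite[Theorem~3.1]{Rai21}, means that $I_p\not\subseteq\Ann(J_{z,l})$. The two ideals appear in the opposite order in the introduction of \cite{Rai21}. We refer throughout to the arXiv version.} The isomorphisms need not be $S$-linear: for $n=j=1$ and $I_{\X}=(e_1^2)$, the variable kills the right side of the isomorphism in (3), but not the left side.

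\begin{example}\label{ex:22}
Let $n=3$ and $\X=\{(2,2)\}$. Then $h_{\X}(z)=2$ for $z=(0,0,0)$, $(1,1,0)$ and $(1,1,1)$, while $h_{\X}(z)\in\{0,\infty\}$ for all other $z$. Thus $\Z(\X)$ has three elements, all with $l=1$. It follows that $S/(e_1^2e_2^2,e_1^2e_3^2,e_2^2e_3^2)$ is Cohen--Macaulay of regularity $4$.
\end{example}

\noindent{\bf The characteristic.} Equivariance is asserted in \cite{Rai21} with no hypothesis on $\kk$, but the proof there chooses $G$-stable complements. Murai and Raicu point out this issue after stating \cite[Theorem~1.3]{MR22}, a result on $\Tor$ whose equivariant form assumes characteristic zero or greater than $n$. Our restriction on the characteristic is forced by the following.

\begin{smallchar}
If $0<\chr\kk<n$, $\X=\{(2,2)\}$ and $j=n-1$, then the two sides of the isomorphism in (3) are not isomorphic as $G$-representations.
\end{smallchar}

\noindent{\bf The method.} By local duality it suffices to study the \v Cech complex of $S/I_{\X}$. In multidegree $a$, its differential is exterior multiplication by a sum $\eps_1+\dots+\eps_n$. A linear substitution, which is the same for all invariant ideals, removes the terms $\eps_i$ with $i\notin T(a)$. The complex then becomes
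\[\bigoplus_{z\in\Pn}K_z\big/K_z^{\geq h_{\X}(z)},\]
where each $K_z$ is exact and independent of $\X$. A truncated exact complex has cohomology only in its last degree, and this gives (3) and (4) together.

\smallskip

\noindent{\bf Earlier work.} The only previous proof of the full theorem that we know is the original one. It imports a filtration of $S/I_{\X}$ from the theory of determinantal thickenings \cite{Rai18}, and computes $\Ext(J_{z,l},S)$ using square-free modules, Alexander duality and the Betti numbers of $I_p$. It then lifts these $\Ext$ modules through auxiliary ideals and inducts on $|\Z(\X)|$, with a case analysis of how $\Z(\X)$ changes when a generator is added. We need none of these steps, and assume only the textbook facts listed in Section~\ref{subsec:cech}.

The closest work in method is \cite{MR22}. It breaks the multigraded strands of the Koszul complex into simple pieces to compute $\Tor$, and so reproves the formulas for regularity and projective dimension. The study of the \v Cech complex one multidegree at a time is due to Hochster and Takayama \cite{Tak04}; see \cite{HM26} for quotients $I/J$. In that language, our Lemma~\ref{lem:exchange} says that the degree complexes of an invariant ideal are shifted, so they are near-cones in the sense of Bj\"orner and Kalai \cite{BK88}. The idea of trading the boundary operator of a near-cone for the one attached to its apex goes back to Sarkaria (see \cite[Section~5]{Nev05}). Proposition~\ref{prop:phi} is a version of it in which the whole set $T(a)$ serves as the apex.

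\medskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} contains two observations on localizations of invariant ideals and recalls the \v Cech complex. The Main Theorem is proved in Section~\ref{sec:main}, and the Theorem on Small Characteristic in Section~\ref{sec:char}.

\section{Preliminaries}\label{sec:prelim}

In this section we interpret $h_{\X}$ through localization, record how the symmetry will be used, and state the standard results that we assume.

\subsection{Localizations of invariant ideals}\label{subsec:loc}

For $F\subseteq[n]$, let $S_F=S[e_i^{-1}:i\in F]$. Sorting preserves the componentwise order, so a partition $y$ satisfies $e^y\in I_{\X}$ if and only if $y\geq x$ for some $x\in\X$. Taking $y=z+(N^f)$ with $N\gg0$, we get for $z\in\Pn$ and $0\leq f\leq n$ that
\begin{equation}\label{eq:member}
e^z\in I_{\X}S_{[f]}\iff\text{some $x\in\X$ has $x_i\leq z_i$ for all $i>f$.}
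\end{equation}

\begin{lemma}\label{lem:threshold}
For $z\in\Pn$ and $0\leq f\leq m(z)$, we have $e^z\in I_{\X}S_{[f]}$ if and only if $f\geq h_{\X}(z)$. Moreover,
\begin{equation}\label{eq:Zloc}
(z,l)\in\Z(\X)\iff l<m(z)\ \text{ and }\ e^z\in I_{\X}S_{[l+1]}\setminus I_{\X}S_{[l]}.
\end{equation}
\end{lemma}

\begin{proof}
Let $c=z_1$. Since $z_i=c$ for $i\leq f$, the inequalities in \eqref{eq:member} hold if and only if $x(c)\leq z$ and $x'_{c+1}\leq f$. This proves the first claim. If $x(c)\leq z$, then $x_i>c$ forces $z_i=c$. Hence $h_{\X}(z)\leq m(z)$ whenever $h_{\X}(z)$ is finite, and \eqref{eq:Zloc} follows from the first claim.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $I$ be an invariant ideal, and let $a\in\ZZ^n$ satisfy $e^a\in IS_F$. Suppose that $i\in F$, $j\notin F$ and $a_i\geq a_j$. Then $e^a\in IS_{F'}$ for $F'=(F\setminus\{i\})\cup\{j\}$.
\end{lemma}

\begin{proof}
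The transposition $\tau=(i\ j)$ takes $IS_F$ to $IS_{F'}$. We have $e^a=\tau(e^a)\cdot(e_i/e_j)^{a_i-a_j}$, and $e_i/e_j\in S_{F'}$.
\end{proof}

\subsection{The \v Cech complex and local duality}\label{subsec:cech}

Let $E$ be the exterior algebra on symbols $\eps_1,\dots,\eps_n$, which are permuted by $\Sn$. For $F\subseteq[n]$, let $\eps_F$ be the product of the $\eps_i$ with $i\in F$ in increasing order, and let $\omega_F=\sum_{i\in F}\eps_i$. The \defi{\v Cech complex} of an $S$-module $M$ is
\[C(M)=\bigoplus_{F\subseteq[n]}(M\otimes_SS_F)\,\eps_F,\]
with $\eps_F$ in cohomological degree $|F|$, and with differential $d$ given by left multiplication by $\omega_{[n]}$ and the localization maps. For a monomial ideal $I$, the subcomplex $C(I)\subseteq C(S)$ has as a basis the elements $e^a\eps_F$ with $e^a\in IS_F$. Such an element has multidegree $a$. For $J\subseteq I$ we have $C(I/J)=C(I)/C(J)$.

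Let $\mm=(e_1,\dots,e_n)$, and let $M$ be a finitely generated $\ZZ^n$-graded module. We use three facts, for which see \cite[Sections~3.5, 3.6 and~4.3]{BH98}.
\begin{itemize}
\item The cohomology of $(C(M),d)$ is the local cohomology $H^\bullet_{\mm}(M)$.
\item We have $\reg(M)=\max\{|a|+i:H^i_{\mm}(M)_a\neq0\}$.
\item (Local duality.) Let $L$ be the line $H^n_{\mm}(S)_{-(1^n)}$. The natural pairing of $\Ext^j_S(M,S)$ and $H^{n-j}_{\mm}(M)$ into $H^n_{\mm}(S)$, followed by the projection to $L$, gives an isomorphism
\begin{equation}\label{eq:duality}
\Ext^j_S(M,S)\simeq H^{n-j}_{\mm}(M)^\vee\otimes_{\kk}L,
\end{equation}
where ${}^\vee$ is the graded $\kk$-dual.
\end{itemize}
As the pairing is natural, \eqref{eq:duality} is functorial in $M$, and is $G$-equivariant when $M$ is.

\section{Ext modules from truncated Koszul complexes}\label{sec:main}

Here we prove the Main Theorem. We simplify the differential in Section~\ref{subsec:phi}, split the resulting complex in Section~\ref{subsec:split}, and draw the conclusions in Section~\ref{subsec:proof}.

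\subsection{Changing the differential}\label{subsec:phi}

Define a second differential on $C(S)$ by
\[\delta(e^a\eps_F)=e^a\,\omega_{T(a)}\wedge\eps_F,\]
and call $|F\setminus T(a)|$ the \defi{level} of $e^a\eps_F$. The map $\delta$ commutes with $G$. Both $\delta$ and $G$ preserve the level, as well as $C(I)$ for every invariant ideal $I$. We say that an operator \defi{raises the level} if it sends elements of level $r$ to sums of elements of level greater than $r$.

\begin{proposition}\label{prop:phi}
There is an isomorphism of complexes of $\ZZ^n$-graded vector spaces
\[\phi:(C(S),\delta)\lra(C(S),d)\]
such that $\phi-1$ raises the level and $\phi(C(I))=C(I)$ for every invariant ideal $I$. If $\chr\kk=0$ or $\chr\kk\geq n$, then $\phi$ can be chosen $G$-equivariant.
\end{proposition}

\begin{proof}
Fix $a\in\ZZ^n$, and write $T=T(a)$ and $R=[n]\setminus T$. If $R=\emptyset$, then $\delta=d$ in multidegree $a$, and we take $\phi=1$ there. Otherwise, choose scalars $(\lambda_i)_{i\in T}$ with sum $1$, and let $g$ be the algebra automorphism of $E$ given by
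\[g(\eps_i)=\eps_i+\lambda_i\,\omega_R\quad(i\in T),\qquad g(\eps_j)=\eps_j\quad(j\in R).\]
Set $\phi(e^a\eps_F)=e^ag(\eps_F)$. Since $\omega_R\wedge\omega_R=0$, the difference $g(\eps_F)-\eps_F$ is a linear combination of terms $\eps_{F'}$, where $F'$ is obtained from $F$ by replacing some $i\in F\cap T$ with some $j\in R\setminus F$. Thus $\phi-1$ raises the level, and is nilpotent. As $a_i>a_j$, Lemma~\ref{lem:exchange} shows that $\phi-1$ maps $C(I)$ to itself for every invariant ideal $I$, including $I=S$. So $\phi$ is an automorphism of each $C(I)$. Finally, $g(\omega_T)=\omega_{[n]}$ gives $\phi\delta=d\phi$.

If $\chr\kk=0$ or $\chr\kk\geq n$, we can take $\lambda_i=1/|T|$, because $1\leq|T|<n$. With this choice $\phi$ commutes with $\Sn$.
\end{proof}

For invariant ideals $J\subseteq I$, let $\HH^i(I/J)$ be the $i$-th cohomology of $(C(I)/C(J),\delta)$. It is a $G$-representation with an additional grading by level.

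\begin{corollary}\label{cor:compare}
The map $\phi$ induces $\ZZ^n$-graded isomorphisms $\HH^i(I/J)\simeq H^i_{\mm}(I/J)$ that commute with the maps induced by inclusions of invariant ideals. They are $G$-equivariant if $\phi$ is. In general, the action of $\sigma\in\Sn$ transported from $H^i_{\mm}(I/J)$ differs from its own action on $\HH^i(I/J)$ by an operator that raises the level.
\end{corollary}

\begin{proof}
Only the last claim needs comment. The transported action is induced by $\phi^{-1}\sigma\phi$. Both $\phi-1$ and $\phi^{-1}-1$ raise the level and $\sigma$ preserves it, so $\phi^{-1}\sigma\phi-\sigma$ raises it.
\end{proof}

\subsection{Splitting the complex}\label{subsec:split}

Consider a basis element $e^a\eps_F$ of $C(S)$, so that $F$ contains every $i$ with $a_i<0$. If $\max(a)<0$, then $F=[n]$. Such an element lies in $C(J)$ for every invariant ideal $J$, so it vanishes in every $C(I/J)$ and we may ignore it. If $\max(a)\geq0$, let $u\in\ZZ^n_{\geq0}$ be obtained from $a$ by raising the entries indexed by $F$ to $\max(a)$. The partition in the orbit of $u$ is the \defi{type} of $e^a\eps_F$.

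Let $K_z$ be the span of the basis elements of type $z$. It is stable under $G$. We write $K_z^f$ and $K_z^{\geq f}$ for its parts in cohomological degree $f$ and at least $f$, with $K_z^{\geq\infty}=0$.

\begin{proposition}\label{prop:split}
The space $K_z$ is an exact subcomplex of $(C(S),\delta)$, and $K_z^f=0$ for $f>m(z)$. Moreover, $K_z\cap C(I_{\X})=K_z^{\geq h_{\X}(z)}$, and therefore
\begin{equation}\label{eq:split}
\bigl(C(S/I_{\X}),\delta\bigr)=\bigoplus_{z\in\Pn}K_z\big/K_z^{\geq h_{\X}(z)}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $u$ in the orbit of $z$. The basis elements $e^a\eps_F$ that produce $u$ are exactly those for which $a=u-v$, where $v\in\ZZ^n_{\geq0}$ has support $B\subsetneq T(u)$, and $B\subseteq F\subseteq T(u)$. For these we have $T(a)=T(u)\setminus B$. Hence
\begin{equation}\label{eq:blocks}
K_z=\bigoplus_{u,v}\ e^{a}\cdot\Bigl(\bigwedge\langle\eps_i:i\in T(a)\rangle\Bigr)\wedge\eps_B.
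\end{equation}
On each summand, $\delta$ is multiplication in an exterior algebra by the non-zero vector $\omega_{T(a)}$. So each summand is an exact Koszul complex, and it ends in cohomological degree $|T(u)|=m(z)$.

For $e^a\eps_F$ as above, put $f=|F|$. The monomials $e^a$ and $e^u$ differ by a unit of $S_F$. Since $F\subseteq T(u)$, some permutation takes $(u,F)$ to $(z,[f])$. Thus $e^a\in I_{\X}S_F$ if and only if $e^z\in I_{\X}S_{[f]}$, which by Lemma~\ref{lem:threshold} means that $f\geq h_{\X}(z)$.
\end{proof}

Since $K_z$ is exact, the cohomology of $K_z/K_z^{\geq l+1}$ is concentrated in degree $l$, where it equals
\[W_{z,l}=K_z^l\big/\delta K_z^{l-1}.\]

\begin{example}
In Example~\ref{ex:22}, take $a=(1,1,0)$, so that $\delta$ is multiplication by $\eps_1+\eps_2$. Then $C(S)_a$ is the sum of $e^a\bigwedge\langle\eps_1,\eps_2\rangle$, of type $(1,1,0)$, and $e^a\bigwedge\langle\eps_1,\eps_2\rangle\wedge\eps_3$, of type $(1,1,1)$. Passing to $S/I_{\X}$ cuts off both after degree $1$, and each contributes one dimension to $H^1_{\mm}(S/I_{\X})_a$.
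\end{example}

\begin{lemma}\label{lem:J}
Let $l<m(z)$. Over any field, $H^i_{\mm}(J_{z,l})=0$ for $i\neq l$, and $H^l_{\mm}(J_{z,l})\simeq W_{z,l}$ as $G$-representations.
\end{lemma}

\begin{proof}
Since $z_1=\dots=z_{l+1}$, we have for every partition $x$ that
\begin{equation}\label{eq:basisJ}
e^x\in I_z\setminus I_{\mathfrak{succ}(z,l)}\iff x_i=z_i\text{ for all }i>l.
\end{equation}
Let $y\in\Pn$ and $f\leq m(y)$. By Proposition~\ref{prop:split} and Lemma~\ref{lem:threshold}, the term $K_y^f$ occurs in $C(I_z)/C(I_{\mathfrak{succ}(z,l)})$ exactly when $x=y+(N^f)$ satisfies \eqref{eq:basisJ} for $N\gg0$. This means that $f\leq l$ and $y_i=z_i$ for all $i>l$. Therefore
\[\bigl(C(J_{z,l}),\delta\bigr)=\bigoplus_{y\,:\ y_i=z_i\text{ for }i>l}K_y\big/K_y^{\geq l+1}.\]
A partition $y\neq z$ in this sum has $y_1>y_{l+1}$, so $m(y)\leq l$ and its summand is the whole exact complex $K_y$. Hence $\HH^\bullet(J_{z,l})$ is $W_{z,l}$, placed in degree $l$.

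Now apply Corollary~\ref{cor:compare}. By \eqref{eq:blocks}, the part of $W_{z,l}$ in multidegree $a$ has the single level $|B|=m(z)-m(a)$, which is the same for $a$ and $\sigma(a)$. An operator $(W_{z,l})_a\to(W_{z,l})_{\sigma(a)}$ that raises the level is thus zero, and the two actions of $\sigma$ agree.
\end{proof}

\subsection{The proof of the Main Theorem}\label{subsec:proof}

We treat the five parts in turn.

\smallskip
\noindent{\bf Part (1).} By \eqref{eq:Zloc}, the set $\Z(\X)$ depends only on $I_{\X}$, and its elements satisfy $l<m(z)\leq n$. We may therefore take $\X$ finite. If $(z,l)\in\Z(\X)$, then some $x\in\X$ has $l+1$ parts exceeding $z_1$. This bounds $z_1$, so $\Z(\X)$ is finite.

\smallskip
\noindent{\bf Part (2).} The summand of \eqref{eq:blocks} indexed by $(u,v)$ contributes to $W_{z,l}$, in multidegree $a=u-v$, the space
\[\bigwedge\nolimits^{l-|B|}\Bigl(\langle\eps_i:i\in T(a)\rangle\big/\langle\omega_{T(a)}\rangle\Bigr).\]
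It has dimension $\binom{m(z)-1-|B|}{l-|B|}>0$ if $|B|\leq l$, and is zero otherwise. Lemma~\ref{lem:J} and \eqref{eq:duality} now give the claims about $\Ext$. The largest total degree in $W_{z,l}$ is $|z|$, attained for $v=0$, so $\reg(J_{z,l})=|z|+l$.

By \eqref{eq:basisJ}, the sum of the $n-l$ smallest exponents is the same for all non-zero monomials of $J_{z,l}$. Multiplication by $l+1$ distinct variables increases this sum, so $I_{l+1}\subseteq\Ann(J_{z,l})$. On the other hand, $(e_1\cdots e_l)^Ne^z\neq0$ in $J_{z,l}$ for all $N$. The annihilator is an invariant ideal, so it contains no monomial in at most $l$ variables, and it equals $I_{l+1}$.

\smallskip
\noindent{\bf Parts (3) and (4).} In \eqref{eq:split}, the summands with $h_{\X}(z)=0$ are zero, and those with $h_{\X}(z)=\infty$ are exact. The others are indexed by $\Z(\X)$, so
\begin{equation}\label{eq:H}
\HH^l(S/I_{\X})=\bigoplus_{z\,:\ (z,l)\in\Z(\X)}W_{z,l}.
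\end{equation}
If $I_{\X}\subseteq I_{\Y}$, then $C(S/I_{\X})\to C(S/I_{\Y})$ is the direct sum of the projections
\[K_z\big/K_z^{\geq h_{\X}(z)}\lra K_z\big/K_z^{\geq h_{\Y}(z)}.\]
If $h_{\X}(z)=h_{\Y}(z)$, this projection is the identity. Otherwise it induces zero on cohomology, because there is no degree in which both complexes have cohomology. So the kernel, image and cokernel of $\HH^\bullet(S/I_{\X})\to\HH^\bullet(S/I_{\Y})$ are the sums of the $W_{z,l}$ over
\[\Z(\X)\setminus\Z(\Y),\qquad\Z(\X)\cap\Z(\Y),\qquad\Z(\Y)\setminus\Z(\X),\]
respectively. These three identifications and \eqref{eq:H} respect both $G$ and the level.

Corollary~\ref{cor:compare} turns them into $\ZZ^n$-graded formulas for local cohomology, which are equivariant if $\chr\kk=0$ or $\chr\kk\geq n$. Over any field, filter each of the four spaces by its subspaces of level at least $r$, for $0\leq r\leq n$. By the same corollary, this filtration is stable under the action transported from local cohomology, and the two actions agree on the associated graded space. Now replace $W_{z,l}$ by $H^l_{\mm}(J_{z,l})$ using Lemma~\ref{lem:J}. This gives the formula for regularity. Applying \eqref{eq:duality}, which interchanges kernels and cokernels, gives the rest of (3) and (4), along with the final assertions of the theorem.

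\smallskip
\noindent{\bf Part (5).} Write $I=I_{\X}$ and $I'=I:I_p^\infty=S\cap\bigcap_{|F|=p}IS_F$. Any $F$ of size $p$ can be reached from $[p]$ by successively replacing indices with larger ones. For a partition $y$, Lemma~\ref{lem:exchange} therefore gives
\begin{equation}\label{eq:sat}
e^y\in I'\iff e^y\in IS_{[p]}.
\end{equation}
By \eqref{eq:member}, the right side says that $x(x_{p+1})\leq y$ for some $x\in\X$, so $I'=I_{\X^{:p}}$. Taking $y=z+(N^f)$ with $N\gg0$ in \eqref{eq:sat}, we get
\[e^z\in I'S_{[f]}\iff e^z\in IS_{[\max(f,p)]}.\]
Hence the criterion \eqref{eq:Zloc} for $I'$ coincides with the one for $I$ when $l\geq p$, and is never satisfied when $l<p$. The injectivity of $\pi$ follows from (4). \qed

\section{Small characteristic}\label{sec:char}

We end with the proof of the Theorem on Small Characteristic. Let $q=\chr\kk$ satisfy $0<q<n$, let $\X=\{(2,2)\}$, and let $a=(1^q,0^{n-q})$. We have $e^a\in I_{\X}S_F$ if and only if $|F|\geq2$. Thus $C(S/I_{\X})_a$ has two terms, $\kk$ and $V=\langle\eps_1,\dots,\eps_n\rangle$. Using first $d$ and then $\delta$, together with \eqref{eq:H} and Lemma~\ref{lem:J}, we find
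\[H^1_{\mm}(S/I_{\X})_a=V/\langle\omega_{[n]}\rangle,\qquad\bigoplus_{(z,l)\in\Z(\X)}H^1_{\mm}(J_{z,l})_a\simeq\HH^1(S/I_{\X})_a=V/\langle\omega_{[q]}\rangle,\]
as representations of the stabilizer of $a$. This stabilizer contains the cycle $\sigma=(1\ 2\ \cdots\ q)$. The operator $\nu=1+\sigma+\dots+\sigma^{q-1}$ sends $\eps_i$ to $\omega_{[q]}$ for $i\leq q$, and to $q\,\eps_i=0$ for $i>q$. So $\nu$ kills $V/\langle\omega_{[q]}\rangle$, but it does not kill $V/\langle\omega_{[n]}\rangle$, since $q<n$. The two representations are not isomorphic, and the theorem follows from \eqref{eq:duality}. \qed

\smallskip

No other choice of building blocks can make all the formulas in (3) and (4) equivariant in these characteristics. Indeed, for $\Y=\X\cup\{(1^{q+1})\}$, the map $H^1_{\mm}(S/I_{\X})_a\to H^1_{\mm}(S/I_{\Y})_a$ is the quotient of $V/\langle\omega_{[n]}\rangle$ by the span of the $\eps_i$ with $i>q$. Its kernel and image are both killed by $\nu$. By duality, the $G$-representation $\Ext^{n-1}_S(S/I_{\X},S)$ is not isomorphic to $\im\pi\oplus\coker\pi$.

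\end{document}
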